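\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\FW}{\mathcal F_W}
\newcommand{\bc}{\mathbf c}
\newcommand{\bS}{\mathbb S}
\allowdisplaybreaks

\begin{document}

\title{Denominator identities for the affine periplectic Lie superalgebra}
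\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove denominator identities for the affinization of the periplectic Lie superalgebra $\fp(n)$, for every $n$ and every Borel subalgebra, and we determine the nilradical cohomology of which they are the Euler characteristics. In the thin and thick cases the identities are cancellation-free, and their constant terms are the identities of Hoyt, Im and Reif.

\noindent\textbf{Mathematics subject classification (2020):} 17B10, 17B56, 17B65, 05E10.

\noindent\textbf{Key words:} periplectic Lie superalgebra, affinization, denominator identity, Garland--Lepowsky theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Weyl denominator identity writes a product over the positive roots as a signed sum of exponentials. Its affine version consists of the Macdonald identities. Both versions have a homological source. By theorems of Kostant \cite{Ko} and of Garland and Lepowsky \cite{GL}, the terms of the sum are the weights in the cohomology of the nilradical of a Borel subalgebra.

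Kac and Wakimoto \cite{KW} formulated affine denominator identities for the basic and queer Lie superalgebras. Proofs were given by Zagier \cite{Z} in the queer case and by Gorelik \cite{G} for nonzero dual Coxeter number. Gorelik and Reif \cite{GR} treated dual Coxeter number zero.

For the periplectic Lie superalgebra $\fp(n)$, Hoyt, Im and Reif \cite{HIR} proved denominator identities for two Borel subalgebras, called thin and thick, and asked for a homological explanation. These identities have since been extended to character formulas for all finite-dimensional simple modules. Hwang and Kwon \cite{HK} gave a formula in terms of Kac modules, based on \cite{B+}, and Im and Reif \cite{IR} gave one in terms of Euler characters. To our knowledge, no denominator identity has been found for the affinization $\widehat\fp(n)$. There is no Casimir element. Moreover, $2\ve_i$ is a root while $-2\ve_i$ is not, and this prevents the affine denominator from being anti-invariant under the affine Weyl group (Remark~\ref{rem:nogo}).

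In this paper we solve the affine problem. Write $(x)_k=\prod_{m=0}^{k-1}(1-xq^m)$. Let $q=q_+q_-$ and
\begin{equation}\label{eq:Rpm}
\widehat R(q_+,q_-)=\frac{(q)_\infty^{\,n-1}\prod_{i<j}(e^{\ve_j-\ve_i})_\infty\,(qe^{\ve_i-\ve_j})_\infty}
{\prod_{i\le j}(q_+e^{-\ve_i-\ve_j})_\infty\ \prod_{i<j}(q_-e^{\ve_i+\ve_j})_\infty}.
\end{equation}
The thick affine denominator is $\widehat R(1,q)$ and the thin one is $\widehat R(q,1)$. With $W=S_n$ and $\rho=\sum_i(n-i)\ve_i$, we prove that
\begin{equation}\label{eq:main}
e^\rho\widehat R(q_+,q_-)=\sum_{\mu}\sum_{w\in W}(\sgn w)\,w\left(
\frac{q_-^{|\mu|/2}\,e^{\rho+\mu}}
{(q)_{\mu_n}\prod\limits_{i=1}^n\prod\limits_{m=\mu_i}^{\mu_{i-1}}\bigl(1-q_+^{n+1-i}q^m e^{-2(\ve_i+\dots+\ve_n)}\bigr)}\right).
\end{equation}
Here $\mu=\sum_i\mu_i\ve_i$ runs over the partitions with at most $n$ parts whose columns have even length, and $\mu_0=\infty$. When the fractions are expanded as geometric series, no terms cancel. The case $q_-=0$ is the thick identity of \cite{HIR} and the case $q_+=0$ is the thin one, so the two finite identities are the two ends of a single affine identity.

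We deduce \eqref{eq:main} from a stronger result. Theorem~\ref{thm:coh} is a Garland--Lepowsky theorem for $\widehat\fp(n)$: it determines the cohomology of the nilradical of \emph{every} Borel subalgebra, in all degrees. In particular, every Borel subalgebra has a denominator identity, although for most of them it cannot be an alternating sum over $W$ \cite[Remark 2.3]{HIR}. We also show that a sum over the affine Weyl group is recovered after an explicit correction of the denominator (Theorem~\ref{thm:KW}).

The main step is to replace the cochain complex of the infinite-dimensional nilradical by the $GL_N$-invariants of a finitely generated differential algebra, to which Kostant's theorem applies. We describe these invariants by paths and cycles, as in the theorem of Loday--Quillen and Tsygan (see \cite{LQ}). Our use of an auxiliary general linear group is close in spirit to the treatment of Littlewood complexes in \cite{SSW}. On the level of characters, our sums are free fermion amplitudes between two boundary states. Such amplitudes, and theta quotients resembling \eqref{eq:Rpm}, occur in the free boundary Schur process \cite{BBNV}.

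Section~\ref{sec:prelim} fixes notation and recalls the classical results that we use. Section~\ref{sec:all} treats an arbitrary Borel subalgebra. Sections~\ref{sec:thick} and~\ref{sec:thin} contain the thick and thin identities, and Section~\ref{sec:rem} gives some consequences.

\section{The affine periplectic Lie superalgebra}\label{sec:prelim}

\subsection{Lie superalgebras}
We work over $\CC$, with $n\ge1$. The Lie superalgebra $\fp(n)\subset\gl(n|n)$ consists of the matrices
$\left(\begin{smallmatrix}A&B\\C&-A^t\end{smallmatrix}\right)$ with $B^t=B$ and $C^t=-C$. The condition $\tr A=0$ defines an ideal $\fs$, which contains all commutators and is simple for $n\geq3$. We set
\[
\widehat\fp(n)=\fp(n)\oplus\bigoplus_{k\ne0}\fs\,t^k\oplus\CC\,t\partial_t .
\]
Thus we take loops in $\fs$, and keep all of $\fp(n)$ in degree zero. Taking loops in $\fp(n)$ instead would only multiply each denominator below by $(q)_\infty$.

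\subsection{Root systems}
Let $\fh$ be the diagonal Cartan subalgebra and $\widehat\fh=\fh\oplus\CC\,t\partial_t$. The even and odd roots of $\fp(n)$ are
\[
\Delta_{\bar0}=\{\ve_i-\ve_j:i\neq j\},\qquad
\Delta_{\bar1}=\{\ve_i+\ve_j:i\le j\}\cup\{-\ve_i-\ve_j:i<j\}.
\]
Let $\delta$ be the weight of $t$ and put $q=e^{-\delta}$. For $\lambda=\sum\lambda_i\ve_i$ write $|\lambda|=\sum\lambda_i$.

A real linear functional $f$ that vanishes on no root defines a set of positive roots $\Delta^+$ and a Borel subalgebra $\fh\oplus\fn$. Let $\eta_1,\dots,\eta_n$ be the weights $\pm\ve_i$ on which $f$ is positive, ordered so that $f(\eta_1)<\dots<f(\eta_n)$. Put $p_j=0$ if $\eta_j$ is one of the $\ve_i$, and $p_j=1$ otherwise. Then
\[
\Delta^+=\{\eta_j\pm\eta_i:i<j\}\cup\{2\eta_j:p_j=0\}.
\]
The \emph{thick} Borel subalgebra has $\eta_j=\ve_{n+1-j}$, and the \emph{thin} one has $\eta_j=-\ve_j$. The corresponding Borel subalgebra of $\widehat\fp(n)$ is $\widehat\fh\oplus\widehat\fn$, where $\widehat\fn=\fn\oplus t\fs[t]$. Its denominator is
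\[
\widehat R=\frac{\prod_{\alpha\in\Delta_{\bar0}^+}(1-e^{-\alpha})}{\prod_{\alpha\in\Delta_{\bar1}^+}(1-e^{-\alpha})}
\cdot(q)_\infty^{\,n-1}\,\frac{\prod_{\alpha\in\Delta_{\bar0}}(qe^{-\alpha})_\infty}{\prod_{\alpha\in\Delta_{\bar1}}(qe^{-\alpha})_\infty}.
\]
Its constant term in $q$ is the finite denominator $R$. Fractions are expanded as series in the $e^{-\alpha}$, where $\alpha$ runs over the positive affine roots. We write $\FW(x)=\sum_{w\in W}(\sgn w)w(x)$. In the thin and thick cases, our $\rho$ differs from that of \cite{HIR} at most by a $W$-invariant vector, which does not affect the identities.

\begin{remark}
Up to conjugation, these are all the Borel subalgebras of $\widehat\fp(n)$ defined by a functional $\widehat f$ that has $\widehat f(\delta)=1$ and vanishes on no root. Indeed, $2\widehat f(\ve_i)\notin\ZZ$. Conjugating by a diagonal matrix of powers of $t$, we can therefore arrange that $|\widehat f(\ve_i)|<\frac12$ for all $i$. Then $|\widehat f(\alpha)|<1$ for every root $\alpha$ of $\fp(n)$.
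\end{remark}

\subsection{Cochains}
We regard the Chevalley--Eilenberg complex $C^\bullet(\widehat\fn)$ as the free supercommutative algebra on the graded dual of $\widehat\fn$ with reversed parity. The differential $d$ is an odd derivation, and signs always refer to this parity. The weight spaces are finite-dimensional, and the supercharacter of $C^\bullet(\widehat\fn)$ is $\widehat R$. A cochain of degree $k$ and weight $\lambda-l\delta$ has parity $k+|\lambda|/2$.

Index the standard basis of $\CC^{n|n}$ by $I=\{1,\dots,n,1',\dots,n'\}$, with $j''=j$. The index $j$ has weight $\eta_j$ and parity $\bar\jmath=p_j$. The index $j'$ has weight $\eta_{j'}=-\eta_j$ and the opposite parity. Define matrices by $P_{ab}=(-1)^{\bar a}\delta_{ab}$ and $J_{ab}=\delta_{a'b}$, so that $PJ=-JP$. Call a matrix $\omega$ \emph{supersymmetric} if $\omega_{ab}$ has parity $\bar a+\bar b$ and $\omega_{ab}=(-1)^{\bar a\bar b}\omega_{ba}$.

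The algebra $C^\bullet(\fp(n))$ is generated by the entries of a generic supersymmetric matrix $\omega$, where $\omega_{ab}$ has weight $-\eta_a-\eta_b$ and
\begin{equation}\label{eq:MC}
d\omega=P\omega J\omega .
\end{equation}
To see this, list the even indices first and write $\omega=\left(\begin{smallmatrix}\mathsf B&\mathsf A\\ \mathsf A^t&\mathsf C\end{smallmatrix}\right)$. Then \eqref{eq:MC} reads
\[
d\mathsf A=\mathsf A^2+\mathsf B\mathsf C,\qquad d\mathsf B=\mathsf A\mathsf B+\mathsf B\mathsf A^t,\qquad d\mathsf C=-\mathsf A^t\mathsf C-\mathsf C\mathsf A .
\]
Up to rescaling the generators, these equations are dual to the bracket of $\fp(n)$.

Let $\widetilde\fn=\fn\oplus t\fp(n)[t]$. Then $C^\bullet(\widetilde\fn)$ is generated by the coefficients of a supersymmetric matrix $\omega(t)=\sum_{k\ge0}\omega^{(k)}t^k$. This matrix satisfies \eqref{eq:MC}, and
\begin{equation}\label{eq:support}
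\omega^{(0)}_{ab}=0\quad\text{whenever } f(\eta_a+\eta_b)\le0 .
\end{equation}
The complex $C^\bullet(\widehat\fn)$ is the quotient of $C^\bullet(\widetilde\fn)$ by the ideal generated by the cocycles $\zeta_k=\tr(\omega^{(k)}J)=2\tr\mathsf A^{(k)}$, $k\ge1$.

\subsection{Schur functors}
Call a partition \emph{even} if all its parts are even. Write $\lambda'$ for the transpose of $\lambda$ and $\bS_\lambda$ for the Schur functor. Littlewood's formula \cite[I.5, Ex.~5]{M} says that
\begin{equation}\label{eq:Lit}
\Sym(\Sym^2Y)\cong\bigoplus_{\nu\text{ even}}\bS_\nu(Y).
\end{equation}
This is an isomorphism of Schur functors, so it holds for every superspace $Y$. For $i\ge0$ define
\[
T^0_i\lambda=(\lambda_1+1,\dots,\lambda_i+1,\lambda_{i+2},\lambda_{i+3},\dots),\qquad T^1_i\lambda=(T^0_i\lambda')'.
\]
The next lemma is a standard extension of Kostant's theorem to superspaces; compare \cite{CKL}.

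\begin{lemma}\label{lem:Kostant}
Let $L$ be a line of parity $p$ and $Y$ a finite-dimensional superspace. Consider the abelian subalgebra $\Hom(Y,L)\subset\gl(L\oplus Y)$. As a complex of $\gl(L)\oplus\gl(Y)$-modules, $C^\bullet(\Hom(Y,L);\bS_\lambda(L\oplus Y))$ is the direct sum of its cohomology and a contractible complex. Up to parity,
\[
H^i\cong L^{\otimes(|\lambda|-|T_i^p\lambda|)}\otimes\bS_{T^p_i\lambda}(Y).
\]
\end{lemma}

\begin{proof}
The terms of the complex are sums of Schur functors of $Y$, and the differential is natural in $Y$. The part of degree $k$ in $Y$ is therefore $M_k\otimes_{S_k}Y^{\otimes k}$, where $M_k$ is a complex of $S_k$-modules independent of $Y$. The algebra $\gl(L)$ acts on this part as on $L^{\otimes(|\lambda|-k)}$. By Maschke's theorem, $M_k$ splits as claimed.

To identify the cohomology of $M_k$, take $Y$ of large dimension and of pure parity $p$. For $p=0$, the formula is Kostant's theorem \cite{Ko} for the parabolic subalgebra stabilizing $L$. For $p=1$, we apply the same theorem after reversing parity, which transposes the partitions.
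\end{proof}

\section{Denominator identity for an arbitrary Borel subalgebra}\label{sec:all}

Fix a Borel subalgebra, with its weights $\eta_j$ and parities $p_j$. Given an even partition $\nu$ and integers $i_1,\dots,i_n\ge0$, put
\[
\lambda^{(0)}=\nu,\qquad \lambda^{(j)}=T^{p_j}_{i_j}\lambda^{(j-1)},\qquad m_j=|\lambda^{(j-1)}|-|\lambda^{(j)}|\in\ZZ .
\]
We call $\bc=(\nu;i_1,\dots,i_n)$ a \emph{chain} if $\lambda^{(n)}$ is again even. Its weight and degree are
\[
\wt\bc=\sum_{j=1}^n m_j\eta_j+\tfrac12|\lambda^{(n)}|\,\delta,\qquad
\deg\bc=\sum_{j=1}^n\bigl(i_j+\tfrac12m_j\bigr).
\]

\begin{theorem}\label{thm:coh}
The space $H^k(\widehat\fn)$ has a basis indexed by the chains $\bc$ of degree $k$, in which the vector indexed by $\bc$ has weight $-\wt\bc$. Consequently,
\begin{equation}\label{eq:chains}
\widehat R=\sum_{\bc}(-1)^{\sum_j(i_j+p_jm_j)}\,e^{-\wt\bc}.
\end{equation}
\end{theorem}

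We prove this by computing the cohomology of one algebra in two ways. Let $U=\CC^N$, with basis indexed by $\mathcal U=\{n+1,\dots,n+N\}$. The new indices are even and have weight zero. Extend $P$ by the identity and $J$ by zero to matrices indexed by $I\sqcup\mathcal U$.

Let $\mathcal D$ be the free supercommutative algebra on the entries of a supersymmetric matrix
\[
\Omega=\begin{pmatrix}\omega^{(0)}&v^t\\ v&s\end{pmatrix}
\]
indexed by $I\sqcup\mathcal U$, subject to \eqref{eq:support}. Define an odd derivation by
\begin{equation}\label{eq:dOmega}
d\Omega=P\Omega J\Omega .
\end{equation}
This is well defined for two reasons. First, $\bar a+\overline{a'}=1$ for $a\in I$, which implies that the right side satisfies the same symmetry relation as $\Omega$. Second, it respects \eqref{eq:support}, because $f(\eta_a+\eta_c)+f(\eta_{c'}+\eta_b)=f(\eta_a+\eta_b)$. By the Leibniz rule,
\[
d^2\Omega=P(P\Omega J\Omega)J\Omega+P(P\Omega P)J(P\Omega J\Omega)=0 .
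\]

Now let $\mathcal A=\mathcal D[\sigma]$, where $\sigma$ is a generic symmetric matrix with even entries, indexed by $\mathcal U$, and $d\sigma=0$. Give $\Omega_{ab}$ degree $1$ and weight $-\eta_a-\eta_b$. Give the entries of $\sigma$ degree $-1$ and weight $-\delta$. The group $GL(U)$ acts on the complex $\mathcal A$: each column of $v$ spans a copy of $U$, the entries of $s$ span $\Sym^2U$, and those of $\sigma$ span $\Sym^2U^*$.

\begin{lemma}\label{lem:model}
In the weights $\lambda-l\delta$ with $2l\le N$, the graded spaces $H^\bullet(\widehat\fn)$ and $H^\bullet(\mathcal A^{GL(U)})$ are isomorphic.
\end{lemma}

\begin{proof}
Let $\mathcal B=C^\bullet(\widetilde\fn)[\tau_1,\tau_2,\dots]$, where $\tau_k$ is even, has degree $0$ and weight $-k\delta$, and $d\tau_k=\zeta_k$. We compare both complexes with $\mathcal B$.

\emph{Step 1: the map $\mathcal B\to C^\bullet(\widehat\fn)$ killing all $\tau_k$ and $\zeta_k$ is a quasi-isomorphism.} Filter both algebras by the powers of the ideal of elements without constant term. The filtration is finite on each weight space. The Chevalley--Eilenberg differentials are quadratic, so only the part $\tau_k\mapsto\zeta_k$ survives in the associated graded complexes. The $\zeta_k$ are part of a system of free odd generators of $\mathcal B$. Hence the associated graded map is a quasi-isomorphism, by exactness of the Koszul complex, and the claim follows.

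\emph{Step 2: a morphism of complexes $\Phi:\mathcal B\to\mathcal A^{GL(U)}$.} Put $G=\sum_{k\ge1}t^k\sigma(s\sigma)^{k-1}$. This is a symmetric matrix with even entries. Define an algebra homomorphism by
\[
\Phi(\omega(t))=\omega^{(0)}+v^tGv,\qquad \Phi(\tau_k)=\tfrac1k\tr(\sigma s)^k .
\]
It preserves degree and weight, and its image consists of invariants. The blocks of \eqref{eq:dOmega} are
\[
d\omega^{(0)}=P\omega^{(0)}J\omega^{(0)},\quad dv=vJ\omega^{(0)},\quad dv^t=P\omega^{(0)}Jv^t,\quad ds=vJv^t .
\]
Since $dG=G(ds)G$, we obtain
\begin{align*}
d(\omega^{(0)}+v^tGv)&=P\omega^{(0)}J\omega^{(0)}+P\omega^{(0)}Jv^tGv+Pv^tG\,vJv^t\,Gv+Pv^tGvJ\omega^{(0)}\\
&=P(\omega^{(0)}+v^tGv)\,J\,(\omega^{(0)}+v^tGv),
\end{align*}
which is \eqref{eq:MC}. Finally, $v_{ua}$ and $v_{wa'}$ commute because one of them is even. Therefore
\[
d\Phi(\tau_k)=\tr\bigl(\sigma(s\sigma)^{k-1}vJv^t\bigr)=\tr\bigl(v^t\sigma(s\sigma)^{k-1}vJ\bigr)=\Phi(\zeta_k).
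\]

\emph{Step 3: $\Phi$ is bijective in the stated weights.} The factor $C^\bullet(\fn)$ generated by $\omega^{(0)}$ is common to both sides, so we may omit it. Consider the component of degree $l$ in $\sigma$, degree $g$ in $s$, and degree $g_a$ in the $a$-th column of $v$. It has invariants only if $2g+\sum g_a=2l$. In that case it is the space of coinvariants of $(U^*)^{\otimes2l}\otimes U^{\otimes2l}$ under
\[
\Gamma=(S_2\wr S_l)\times(S_2\wr S_g)\times\prod_{a\in I}S_{g_a}.
\]
The action is twisted by the character $\chi$ that is the product of the sign characters of the $S_{g_a}$ with $a$ odd.

As $N\ge2l$, Schur--Weyl duality gives a basis of the $GL(U)$-invariants in this tensor product. It consists of the contractions along the bijections between the two sets of $2l$ factors. So the invariants in our component have a basis indexed by the $\Gamma$-orbits of bijections on whose stabilizers $\chi$ is trivial.

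An orbit is an isomorphism class of disjoint unions of paths $v_a\,\sigma s\cdots s\sigma\,v_b$ and of cycles alternating between $\sigma$ and $s$. Up to a nonzero scalar, its contraction is the product of the corresponding elements $\Phi(\omega^{(k)}_{ab})$ and $\Phi(\tau_k)$. The stabilizer is generated by elements of three kinds:
\begin{itemize}
\item symmetries and interchanges of cycles, on which $\chi=1$;
\item reversals of paths with both ends labelled $a$, on which $\chi=(-1)^{\bar a}$;
\item interchanges of two equal paths with ends $a,b$, on which $\chi=(-1)^{\bar a+\bar b}$.
\end{itemize}
Thus an orbit is discarded exactly when the corresponding monomial contains $\omega_{aa}^{(k)}$ with $a$ odd, or the square of an odd generator. These are exactly the monomials that vanish in $\mathcal B$. Hence $\Phi$ sends a basis to a basis.
\end{proof}

\begin{lemma}\label{lem:D}
As a graded $\fh\times GL(U)$-module, $H^\bullet(\mathcal D)$ is the direct sum, over all even partitions $\nu$ and all $i_1,\dots,i_n\geq0$, of one copy of $\bS_{\lambda^{(n)}}(U)$ with $\fh$-weight $-\sum_jm_j\eta_j$ and degree $\frac12|\nu|+\sum_ji_j$.
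\end{lemma}

\begin{proof}
Let $Y_0$ be the superspace with basis $e_1,\dots,e_{n+N}$, where $e_a$ has parity $\bar a$ and weight $-\eta_a$. Let $Y_j$ be the span of the $e_a$ with $a>j$, so that $Y_n=U$. For $0\le j\le n$ put
\[
\fm_j=\bigoplus_{j<i\le n}\Hom(Y_i,\CC e_i)\subset\gl(Y_j).
\]

By \eqref{eq:support}, $\mathcal D$ has two kinds of generators. The first are the $\Omega_{ab}$ with $1\le a,b\le n+N$, which we identify with the products $e_ae_b\in\Sym^2Y_0$. The second are the elements $\xi_{aj}=(-1)^{\bar a}\Omega_{aj'}$ with $j\le n$ and $j<a\le n+N$. The Chevalley--Eilenberg differential for $\fm_0$ with coefficients in $Y_0$ is
\[
de_a=\sum_j\xi_{aj}e_j,\qquad d\xi_{aj}=\sum_i(-1)^{\bar a+\bar\imath}\xi_{ai}\xi_{ij}.
\]
Applying the Leibniz rule to $e_ae_b$, we get
\[
d\Omega_{ab}=(-1)^{\bar a}\sum_j(\Omega_{aj'}\Omega_{jb}+\Omega_{aj}\Omega_{j'b}),\qquad
d\Omega_{aj'}=(-1)^{\bar a}\sum_i\Omega_{ai'}\Omega_{ij'} .
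\]
These are the equations \eqref{eq:dOmega}. Therefore, by \eqref{eq:Lit},
\[
\mathcal D=C^\bullet\bigl(\fm_0;\Sym(\Sym^2Y_0)\bigr)=\bigoplus_{\nu\text{ even}}C^\bullet(\fm_0;\bS_\nu(Y_0)).
\]
On the summand indexed by $\nu$, the degree in $\mathcal D$ is the cochain degree plus $|\nu|/2$.

Since $\fm_{j-1}=\fm_j\ltimes\Hom(Y_j,\CC e_j)$, the complex $C^\bullet(\fm_{j-1};\bS_\lambda(Y_{j-1}))$ is the total complex of
\[
C^\bullet\Bigl(\fm_j;\,C^\bullet\bigl(\Hom(Y_j,\CC e_j);\bS_\lambda(\CC e_j\oplus Y_j)\bigr)\Bigr).
\]
The splitting in Lemma~\ref{lem:Kostant} is $\gl(Y_j)$-equivariant, so we may replace the inner complex by its cohomology. In degree $i_j$, this replaces $\bS_{\lambda^{(j-1)}}(Y_{j-1})$ by $(\CC e_j)^{\otimes m_j}\otimes\bS_{\lambda^{(j)}}(Y_j)$. Doing so for $j=1,\dots,n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
Fix $l\ge0$ and take $N\ge2l$. Taking $GL(U)$-invariants is exact. So by Lemma~\ref{lem:model}, the part of $H^\bullet(\widehat\fn)$ in the weights $\lambda-l\delta$ is
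\[
\bigl(H^\bullet(\mathcal D)\otimes\Sym^l(\Sym^2U^*)\bigr)^{GL(U)}.
\]
By \eqref{eq:Lit}, a summand $\bS_{\lambda^{(n)}}(U)$ of Lemma~\ref{lem:D} contributes one line if $\lambda^{(n)}$ is even and of size $2l$. Otherwise it contributes nothing. The line has weight $-\wt\bc$ and degree $\frac12|\nu|+\sum i_j-l=\deg\bc$. Since $|\eta_j|=1-2p_j$, its parity is
\[
\deg\bc-\tfrac12\sum_jm_j(1-2p_j)=\sum_j(i_j+p_jm_j).
\]
Equating the supercharacters of $C^\bullet(\widehat\fn)$ and $H^\bullet(\widehat\fn)$ gives \eqref{eq:chains}.
\end{proof}

\section{Thick denominator identity for $\widehat\fp(n)$}\label{sec:thick}

For the thick Borel subalgebra, the sum over chains can be evaluated. Let $\mathcal P_n$ be the set of partitions $\mu$ with at most $n$ parts such that $\mu'$ is even. Put $\mu_0=\infty$, $\gamma_i=2(\ve_i+\dots+\ve_n)$, and
\[
Z_\mu(y)=\frac1{(q)_{\mu_n}}\prod_{i=1}^n\ \prod_{m=\mu_i}^{\mu_{i-1}}\frac1{1-y^{n+1-i}q^me^{-\gamma_i}} .
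\]
Write $\ell(w)$ for the length of $w\in W$.

\begin{theorem}\label{thm:thick}
For the thick Borel subalgebra,
\begin{align}
e^\rho\sum_{k\ge0}y^k\ch H^k(\widehat\fn)&=\sum_{\mu\in\mathcal P_n}\sum_{w\in W}y^{\ell(w)}(yq)^{|\mu|/2}\,w\bigl(e^{\rho+\mu}Z_\mu(y)\bigr),\label{eq:Poincare}\\
e^\rho\widehat R&=\sum_{\mu\in\mathcal P_n}q^{|\mu|/2}\,\FW\bigl(e^{\rho+\mu}Z_\mu(1)\bigr).\label{eq:thick}
\end{align}
When the right side of \eqref{eq:thick} is expanded into monomials, no cancellation occurs.
\end{theorem}

\begin{proof}
Here $\eta_j=\ve_{n+1-j}$ and all $p_j$ vanish. Each step of a chain deletes one row and adds a box to every row above it; rows of length zero are allowed. Let $h_j$ be the position in $\nu$ of the row deleted at step $j$. The sequences $(i_1,\dots,i_n)$ correspond bijectively to the sequences $(h_1,\dots,h_n)$ of distinct positive integers, and
\begin{equation}\label{eq:im}
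i_j=h_j-j+\#\{l<j:h_l>h_j\},\qquad m_j=\nu_{h_j}-h_j+j .
\end{equation}
A row $h$ that is never deleted ends with length $\nu_h+\#\{l:h_l>h\}$. So $\lambda^{(n)}$ depends only on $\nu$ and on the set of the $h_j$.

Put $\rho'=\sum_jj\eta_j=\rho+\ve_1+\dots+\ve_n$. By \eqref{eq:im},
\[
\rho'-\wt\bc=\sum_j(h_j-\nu_{h_j})\eta_j-\tfrac12|\lambda^{(n)}|\delta .
\]
Consequently, permuting an increasing sequence $(h_j)$ applies the corresponding $w\in W$ to $\rho'-\wt\bc$. It also adds $\ell(w)$ to $\sum i_j$ and to $\deg\bc$. As $\rho'-\rho$ is $W$-invariant, it remains to sum $y^{\deg\bc}e^{-\wt\bc}$ over the chains with $h_1<\dots<h_n$.

Set $h_0=0$ and $K_j=h_j-j$ for $0\le j\le n$, and set $h_{n+1}=K_{n+1}=\infty$. There are $K_j-K_{j-1}$ rows strictly between $h_{j-1}$ and $h_j$, and each of them gains $n+1-j$ boxes. Since $\nu$ is even, $\lambda^{(n)}$ is even if and only if $K_j=K_{j-1}$ whenever $n+1-j$ is odd. Equivalently, $\mu=(K_n,\dots,K_1)$ belongs to $\mathcal P_n$. In particular, $\sum i_j=|\mu|$ is even.

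Fix $\mu$. For $\nu=\varnothing$ we have $m_j=-K_j$ and $|\lambda^{(n)}|=|\mu|$, so the contribution is $(yq)^{|\mu|/2}e^\mu$. Any even $\nu$ is obtained by choosing, independently for each $h\ge1$, a number of pairs of columns of height $h$. If $h_j\le h<h_{j+1}$, such a pair adds $2$ to each of $m_1,\dots,m_j$ and adds $2(h-j)$ to $|\lambda^{(n)}|$. It therefore multiplies the contribution by
\[
y^j\,q^{h-j}\,e^{-2(\eta_1+\dots+\eta_j)} .
\]
For $j=0$, the exponent $h-j$ runs from $1$ to $K_1=\mu_n$. For $j=n+1-i\ge1$, it runs from $K_j=\mu_i$ to $K_{j+1}=\mu_{i-1}$. Summing the geometric series produces $Z_\mu(y)$ and proves \eqref{eq:Poincare}. The sign of a chain in \eqref{eq:chains} is $(-1)^{|\mu|+\ell(w)}=\sgn w$, which gives \eqref{eq:thick}.

Finally, $Z_\mu(1)$ has nonnegative coefficients, and the weights $\mu$ and $-\gamma_i$ are dominant. Hence all exponents in $e^{\rho+\mu}Z_\mu(1)$ are strictly dominant. Terms coming from different $w$ thus lie in different Weyl chambers and cannot cancel.
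\end{proof}

At $q=0$ only $\mu=0$ survives, and \eqref{eq:thick} becomes
\[
e^\rho R=\FW\Bigl(e^\rho\prod_{i=1}^n(1-e^{-\gamma_i})^{-1}\Bigr).
\]
This is \cite[Theorem 4.1]{HIR}. The only infinite product in $Z_\mu(1)$ is $(q^{\mu_1}e^{-\gamma_1})_\infty$. So, after multiplication by the $W$-invariant factor $(qe^{-\gamma_1})_\infty$, formula \eqref{eq:thick} is an $\lfloor n/2\rfloor$-fold sum of rational functions.

\section{Thin denominator identity for $\widehat\fp(n)$}\label{sec:thin}

Let $r=\lfloor n/2\rfloor$. The thin identity follows from the thick one by a change of grading.

\begin{theorem}\label{thm:thin}
The identity \eqref{eq:main} holds in $\ZZ[e^{\pm\ve_1},\dots,e^{\pm\ve_n}][[q_+,q_-]]$. In particular, for the thin Borel subalgebra we have the cancellation-free identity
\begin{equation}\label{eq:thin}
e^\rho\widehat R=\sum_{\mu\in\mathcal P_n}\FW\bigl(e^{\rho+\mu}Z_\mu(q)\bigr).
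\end{equation}
\end{theorem}

\begin{proof}
Divide \eqref{eq:thick} by $e^\rho$. Every monomial $q^ke^\lambda$ on either side then has $|\lambda|$ even and $k\ge\max(0,|\lambda|/2)$. Apply the substitution
\[
q^ke^\lambda\longmapsto q_+^{\,k-|\lambda|/2}\,q_-^{\,k}\,e^\lambda ,
\]
which is multiplicative and injective on monomials. It sends $\widehat R(1,q)$ to $\widehat R(q_+,q_-)$, and $Z_\mu(1)$ to $Z_\mu(q_+)$, and $q^{|\mu|/2}e^\mu$ to $q_-^{|\mu|/2}e^\mu$. This proves \eqref{eq:main}.

The exponent of $q_-$ in each resulting monomial is determined by $\lambda$ and the exponent of $q_+$. We may therefore set $q_-=1$ and $q_+=q$ without merging any monomials. This gives \eqref{eq:thin}, and the absence of cancellation is inherited from \eqref{eq:thick}.
\end{proof}

At $q=0$ we have $Z_\mu(q)=1$, and \eqref{eq:thin} becomes \cite[Theorem 3.2]{HIR}:
\begin{equation}\label{eq:finthin}
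e^\rho R=\FW\Bigl(e^\rho\prod_{j=1}^r(1-e^{\ve_1+\dots+\ve_{2j}})^{-1}\Bigr).
\end{equation}

We next look for a sum over the affine Weyl group, as in \cite{KW}. Take $n\ge2$ and $0<|q|<1$, and regard the denominators as meromorphic functions of $x_i=e^{\ve_i}$. Put $z=x_1\cdots x_n$ and $Q=\{k\in\ZZ^n:|k|=0\}$. The group $\widehat W=W\ltimes Q$ acts on the $x_i$ and on a formal symbol $e^{\Lambda_0}$. The symbol is fixed by $W$, and the translation $t_k$, which has sign $1$, acts by
\[
t_k(x_i)=q^{k_i}x_i,\qquad t_k(e^{\Lambda_0})=q^{(k,k)/2}x^ke^{\Lambda_0}.
\]

\begin{remark}\label{rem:nogo}
For every Borel subalgebra, $\widehat R$ has a pole along $x_i^2=q^m$ for each $m\ge1$, and no pole along $x_i^2=q^m$ for $m\le-1$. No nontrivial translation preserves this configuration. Hence $\kappa\, e^{\widehat\rho}\widehat R$ is never $\widehat W$-anti-invariant, whatever the weight $\widehat\rho$ and the nonzero meromorphic function $\kappa$ of $z$ and $q$. A sum over $\widehat W$ therefore requires a correction factor of a different kind.
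\end{remark}

\begin{theorem}\label{thm:KW}
Let $n\ge2$ and $\widehat\rho=\rho+2\Lambda_0$. For the thin Borel subalgebra,
\[
\kappa_n\prod_{i=1}^n(qe^{-2\ve_i})_\infty\cdot e^{\widehat\rho}\widehat R
=\sum_{w\in\widehat W}(\sgn w)\,w\left(\frac{e^{\widehat\rho}}{\prod_{j=1}^r(1-e^{\ve_1+\dots+\ve_{2j}})}\right),
\]
where $\kappa_{2r+1}=(q)_\infty^r$ and $\kappa_{2r}=(q)_\infty^{r-1}(qz)_\infty(q/z)_\infty$.
\end{theorem}

\begin{proof}
Put $\theta(u)=(u)_\infty(q/u)_\infty$, so that $\theta(qu)=\theta(1/u)=-u^{-1}\theta(u)$. For $n\ge1$ define
\[
\varphi_n=\prod_{i<j}\frac{x_i-x_j}{1-x_ix_j},\qquad
\Theta_n=\prod_{i<j}\frac{x_i\theta(x_j/x_i)}{\theta(x_ix_j)},\qquad
\Sigma_n=\sum_{k\in Q}q^{(k,k)}x^{2k}\varphi_n(q^kx),
\]
where $q^kx=(q^{k_1}x_1,\dots,q^{k_n}x_n)$. Note that $\varphi_n=e^\rho R$. By \eqref{eq:finthin}, the right side of the theorem is $e^{2\Lambda_0}\Sigma_n$. The left side is $e^{2\Lambda_0}\kappa_n(q)_\infty^{n-1}\Theta_n$.

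The Gaussian factor makes $\Sigma_n\prod_{i<j}\theta(x_ix_j)$ converge to a holomorphic function on $(\CC^*)^n$. Both $\Sigma_n$ and $\Theta_n$ are antisymmetric, and both are multiplied by $q^{-(k,k)}x^{-2k}$ under $x\mapsto q^kx$, $k\in Q$. On the divisor $x_i=q^mx_j$, the translation by $k=m(\ve_j-\ve_i)$ interchanges $x_i$ and $x_j$, and its multiplier equals $1$. So $\Sigma_n$ vanishes on this divisor. It follows that $g_n=\Sigma_n/\Theta_n$ is holomorphic and $Q$-periodic. Each level set of $z$ is connected and is compact modulo $Q$, so $g_n$ depends only on $z$ and $q$.

The Jacobi triple product identity gives
\[
\sum_{m\in\ZZ}q^{2m^2}u^{4m}(uq^m-u^{-1}q^{-m})=(q)_\infty\,u\,\theta(u^{-2}).
\]
Taking $u^2=x_1/x_2$, we find $g_2=(q)_\infty(qz)_\infty(q/z)_\infty$. Clearly $g_1=1$.

For $n\ge3$, multiply $\Sigma_n=g_n\Theta_n$ by $1-x_{n-1}x_n$ and put $x_{n-1}=u$, $x_n=u^{-1}$. Only the terms with $k_{n-1}+k_n=0$ survive. In each of them, and in $\Theta_n$, the factors linking the last two variables to the others cancel. We obtain
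\[
(q)_\infty\,u\,\theta(u^{-2})\,\Sigma_{n-2}=g_n\,(q)_\infty^{-2}\,u\,\theta(u^{-2})\,\Theta_{n-2}.
\]
Thus $g_n=(q)_\infty^3g_{n-2}$, and by induction $g_n=\kappa_n(q)_\infty^{n-1}$.
\end{proof}

For $n=3$ and $n=4$, the identity $\Sigma_n=g_n\Theta_n$ is, after a change of variables, the affine denominator identity of $\mathfrak{sl}(3|1)$ and of $\mathfrak{osp}(6|2)$ from \cite{KW}. For even $n$, the product $\Theta_n$ also appears in Okada's elliptic Pfaffian \cite{O}.

\section{Some remarks}\label{sec:rem}

\subsection{The character version and a specialization}
Replacing $(q_+,q_-)$ by $(-q_+,-q_-)$ in \eqref{eq:main} fixes $q$ and turns each odd factor $1-e^{-\alpha}$ into $1+e^{-\alpha}$. This gives the identities for ordinary characters.

We can also divide \eqref{eq:main} by $\FW(e^\rho)$ and set $e^{\ve_i}=1$ and $q_+=q_-=x$. By Gauss's identity, the left side becomes
\[
\Bigl(\sum_{k\ge0}x^{k(k+1)/2}\Bigr)^{n^2}\prod_{m\ge1}(1-x^{2m})^{-1}.
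\]
The right side expresses its coefficients as sums of dimensions of simple $\gl(n)$-modules, with no signs.

\subsection{Generators and relations}
For the thick Borel subalgebra, \eqref{eq:Poincare} shows that $H^k(\widehat\fn)$ is infinite-dimensional for two reasons only. One is the factor of $Z_\mu$ with $i=1$, which first contributes in degree $n$. The other is the factor $1/(q)_{\mu_n}$, which occurs for even $n$ and first contributes in degree $n/2$. Since $H^1$ and $H^2$ count minimal generators and relations, $\widehat\fn$ is finitely presented if and only if $n=3$ or $n\ge5$.

\subsection{Representation-theoretic meaning of the identities}
The space $H^k(\widehat\fn)$ is the graded dual of $\operatorname{Tor}_k^{U(\widehat\fn)}(\CC,\CC)$. Hence the $k$-th term of the minimal free resolution of the trivial $U(\widehat\fn)$-module has one generator of weight $\wt\bc$ for each chain $\bc$ of degree $k$. As an $(\widehat\fh\oplus\widehat\fn)$-module, this term is a direct sum of Verma modules induced from the opposite Borel subalgebra. The identity \eqref{eq:chains} is the Euler characteristic of this resolution. This gives, for the affine algebra and every Borel subalgebra, a homological explanation of the kind sought in \cite[Section 5.2]{HIR}. We do not claim that the differentials can be chosen to commute with all of $\widehat\fp(n)$, and we leave that question open.

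\begin{thebibliography}{BBNV}

\bibitem[B+]{B+} M.~Balagovi\'c, Z.~Daugherty, I.~Entova-Aizenbud, I.~Halacheva, J.~Hennig, M.~S.~Im, G.~Letzter, E.~Norton, V.~Serganova and C.~Stroppel, \emph{Translation functors and decomposition numbers for the periplectic Lie superalgebra $\fp(n)$}, Math. Res. Lett. \textbf{26} (2019); arXiv:1610.08470.

\bibitem[BBNV]{BBNV} D.~Betea, J.~Bouttier, P.~Nejjar and M.~Vuleti\'c, \emph{The free boundary Schur process and applications I}, Ann. Henri Poincar\'e \textbf{19} (2018); arXiv:1704.05809.

\bibitem[CKL]{CKL} S.-J.~Cheng, J.-H.~Kwon and N.~Lam, \emph{A BGG-type resolution for tensor modules over general linear superalgebra}, Lett. Math. Phys. \textbf{84} (2008), 75--87.

\bibitem[GL]{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[G]{G} M.~Gorelik, \emph{Weyl denominator identity for affine Lie superalgebras with non-zero dual Coxeter number}, J. Algebra \textbf{337} (2011); arXiv:0911.5594.

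\bibitem[GR]{GR} M.~Gorelik and S.~Reif, \emph{A denominator identity for affine Lie superalgebras with zero dual Coxeter number}, Algebra Number Theory \textbf{6} (2012); arXiv:1012.5879.

\bibitem[HIR]{HIR} C.~Hoyt, M.~S.~Im and S.~Reif, \emph{Denominator identities for the periplectic Lie superalgebra}, J. Algebra \textbf{567} (2021); arXiv:1906.08010.

\bibitem[HK]{HK} B.-H.~Hwang and J.-H.~Kwon, \emph{Ribbon tiling and character formula for periplectic Lie superalgebras}, arXiv:2101.05642.

\bibitem[IR]{IR} M.~S.~Im and S.~Reif, \emph{Gruson--Serganova character formula for the periplectic Lie superalgebra}, arXiv:2612.43925.

\bibitem[KW]{KW} V.~G.~Kac and M.~Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, in: Lie Theory and Geometry, Progr. Math. \textbf{123}, Birkh\"auser, 1994, 415--456.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

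\bibitem[LQ]{LQ} J.-L.~Loday and D.~Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. \textbf{59} (1984), 565--591.

\bibitem[M]{M} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[O]{O} S.~Okada, \emph{An elliptic generalization of Schur's Pfaffian identity}, Adv. Math. \textbf{204} (2006); arXiv:math/0412038.

\bibitem[SSW]{SSW} S.~V~Sam, A.~Snowden and J.~Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. \textbf{19} (2013); arXiv:1209.3509.

\bibitem[Z]{Z} D.~Zagier, \emph{A proof of the Kac--Wakimoto affine denominator formula for the strange series}, Math. Res. Lett. \textbf{7} (2000), 597--604.

\end{thebibliography}

\end{document}
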